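\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\cX{\mathcal X}
\newcommand\cB{\mathcal B}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cH{\mathcal H}
\newcommand\ft{\mathfrak t}
\newcommand\an{\mathrm{an}}
\newcommand\loc{\mathrm{loc}}
\newcommand\sm{\mathrm{sm}}
\newcommand\dx{\frac{dx}{x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title[A converse of the Cheeger--M\"uller theorem]
{The spectral distance between manifolds and a converse of the
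Cheeger--M\"uller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We compute how close the Hodge spectra of two closed oriented manifolds,
twisted by unitary flat bundles, can be brought by varying the metrics. If the
Betti numbers agree, the infimum of the distance is the difference of the
logarithms of the Reidemeister torsions when these are defined, and zero
otherwise, see Theorem~\ref{T:intro}. Consequently the Betti numbers and the
Ray--Singer torsion are the only topological invariants which depend stably on
the spectra. The proof combines connected sums with Wiener's Tauberian theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S:intro}

Consider a closed connected oriented manifold $M$ of dimension $n\geq3$, a
Riemannian metric $g$, and a flat complex bundle $E$ of rank $r$ with a
parallel Hermitian metric. The Laplacian $\Delta^q$ on $\Omega^q(M;E)$ has a
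kernel of dimension $b_q:=\dim H^q(M;E)$. Let
$0<\lambda_{q,1}\leq\lambda_{q,2}\leq\cdots$ be its eigenvalues on coexact
forms, $0\leq q\leq n-1$. Together with the $b_q$ they are equivalent to the
spectra of all $\Delta^q$, and the Hodge star gives
$\lambda_{q,j}=\lambda_{n-1-q,j}$. If $\det_q$ denotes their zeta regularized
product, the Ray--Singer torsion \cite{RS71} is
$$
\log T_\an(g)=\frac12\sum_q(-1)^q\log\det{}_q .
$$
We say that \emph{$\tau$ is defined} if $n$ is odd and $b_q=0$ for $0<q<n$. In
this case
$$
\tau(M;E):=T_\an(g)\vol(M,g)^{-b_0}
$$
does not depend on $g$, and by the theorem of Cheeger \cite{Ch79} and M\"uller
\cite{Mu78} it is the Reidemeister torsion. The extensions of that theorem by
Bismut--Zhang \cite{BZ92} and Burghelea--Haller \cite{BH04} compute $T_\an$
from the critical set of a Morse or Morse--Bott function. Our aim is the
opposite question. The spectra contain the Betti numbers and the torsion; do
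they contain any further topological invariant?

To compare two spectra put $\kappa:=n+2$ and form the Riesz means
$$
N_q(g)(x):=\sum_j\bigl(1-\lambda_{q,j}/x^2\bigr)_+^\kappa,\qquad x>0.
$$
They determine the $\lambda_{q,j}$. Given a second triple $(M',g',E')$, define
$$
\dist(g,g'):=\sum_q\int_0^\infty\bigl|N_q(g)-N_q(g')\bigr|\dx\in[0,\infty].
$$
Moving a single eigenvalue from $\lambda$ to $\lambda'$ costs
$\frac12|\log(\lambda/\lambda')|$. The distance involves all eigenvalues, it is
unchanged if both metrics are rescaled by the same factor, and it bounds the
difference of the $\log\det_q$.

\begin{theorem}\label{T:intro}
Suppose $(M,E)$ and $(M',E')$ have the same dimension $n\geq3$, the same rank
and the same Betti numbers. Then
$$
\inf_{g,g'}\dist(g,g')=
\begin{cases}
\bigl|\log\tau(M;E)-\log\tau(M';E')\bigr|&\text{if $\tau$ is defined,}\\
0&\text{otherwise,}
\end{cases}
$$
where $g$ and $g'$ run through all smooth metrics on $M$ and $M'$. In either
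case, for every $\epsilon>0$ there are metrics such that
$$
\bigl|\Tr e^{-t\Delta^q_g}-\Tr e^{-t\Delta^q_{g'}}\bigr|<\epsilon
\qquad\text{for all $t>0$ and all $q$.}
$$
\end{theorem}

The lower bound for the infimum is the Cheeger--M\"uller theorem. The content
of Theorem~\ref{T:intro} is that there is no other obstruction.

\begin{remark}
Take $E$ and $E'$ to be trivial line bundles. For an odd dimensional rational
homology sphere one has $\tau=\prod_q|\Tor H_q(M;\Z)|^{(-1)^q}$, see
\cite{Ch79}. So every integral homology sphere, in particular every exotic
sphere, is at distance zero from $S^n$. Two rational homology $3$--spheres are
at distance $\bigl|\log|H_1(M)|-\log|H_1(M')|\bigr|$. Two $3$--manifolds with
the same $b_1>0$ are at distance zero, and so are any two even dimensional
manifolds with the same Betti numbers, for instance a K3 surface and the
connected sum of $22$ copies of $\C P^2$.
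\end{remark}

Theorem~\ref{T:intro} follows from a description of all differences of spectra.
Let $W:=\{w\in\R^n\mid w_q=w_{n-1-q}\}$, with the norm $|w|=\sum|w_q|$. Let
$\cX$ be the Banach space of continuous $F:(0,\infty)\to W$ which tend to zero
at both ends and have finite norm
$$
\|F\|:=\int_0^\infty|F|\dx+\sup|F|.
$$
Write $N(g):=(N_q(g))_q$ and $\Tr e^{-t\Delta^q}\sim\sum_ka_{q,k}t^{k-n/2}$. If
the Betti numbers agree, then $N(g)-N(g')$ lies in $\cX$ precisely if the heat
coefficients $a_{q,k}$ with $2k\leq n$ agree, see section~\ref{SS:exp}. If in
addition $\tau$ is defined, the functional
$$
\ft(F):=-\sum_q(-1)^q\int_0^\infty F_q\dx
$$
takes the value $\log\tau(M;E)-\log\tau(M';E')$ on $N(g)-N(g')$. Our main
result says that this is the only constraint.

\begin{theorem}\label{T:main}
Let $(M,E)$ and $(M',E')$ be as in Theorem~\ref{T:intro}, and let $F\in\cX$. If
$\tau$ is defined, assume $\ft(F)=\log\tau(M;E)-\log\tau(M';E')$. Then for every
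$\epsilon>0$ and every continuous linear map $\Lambda:\cX\to\R^d$ there are
metrics $g$ and $g'$ such that $D:=N(g)-N(g')$ satisfies
$$
D\in\cX,\qquad\|D-F\|<\epsilon,\qquad\Lambda D=\Lambda F.
$$
\end{theorem}

This can be phrased as a uniqueness theorem. Fix $n$ and $r$. Call a real
function $\Phi$ of the triples $(M,g,E)$ \emph{stable} if for every
$\epsilon>0$ there are $\delta>0$ and $\Lambda$ as above with the following
property: the values of $\Phi$ on two triples with equal Betti numbers differ
by less than $\epsilon$ whenever $D\in\cX$, $\|D\|<\delta$ and $\Lambda D=0$.
Functions which are uniformly continuous for $\dist$ are stable. So is every
function, continuous or not, of the $b_q$, the $a_{q,k}$ with $2k\leq n$, the
determinants $\det_q$, and finitely many numbers $\Tr e^{-t\Delta^q}$ and
$\Tr f(\Delta^q)$ with $t>0$ and $f\in C_c^\infty(\R)$. In particular $b_q$ and
$\tau$ are stable.

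\begin{corollary}\label{C:stable}
A stable function which does not depend on the metric is a function of the
Betti numbers and, where it is defined, of the Reidemeister torsion.
\end{corollary}

For spectral sums, invariance on a single manifold is enough to single out the
formula of Ray and Singer.

\begin{corollary}\label{C:linear}
Let $f_q=f_{n-1-q}$ be smooth real functions on $(0,\infty)$ such that
$\lambda^jf_q^{(j)}(\lambda)$ is bounded for each $j\geq1$. Let
$\eta\in C_c^\infty(\R)$ equal $1$ near $0$, and put
$Z_R(g):=\sum_{q,j}f_q(\lambda_{q,j})\eta(\lambda_{q,j}/R)$. Suppose that, for
one pair $(M,E)$, we have $Z_R(g)-Z_R(g')\to0$ as $R\to\infty$ whenever the
metrics $g,g'$ on $M$ have the same $a_{q,k}$ for $2k\leq n$. Then
$$
f_q(\lambda)=c\,(-1)^q\log\lambda+c_q
$$
with constants $c,c_q$, and $c=0$ unless $\tau$ is defined.
\end{corollary}

The local version of our question is due to Singer and was answered by Gilkey
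\cite{Gi75}: a metric independent integral of a scalar curvature invariant is a
multiple of the Euler characteristic. We use this result.
Corollary~\ref{C:stable} is a counterpart for non-local invariants. Linear
combinations of the $\log\det\Delta^q$ with constant coefficients, a special
case of Corollary~\ref{C:linear}, are treated by Salvatori--Scott \cite{SS20}
for acyclic $E$.

Colin de Verdi\`ere \cite{CdV87} prescribed finitely many eigenvalues on
functions, and Lohkamp \cite{Lo96} prescribed the volume and curvature
integrals as well. Gu\'erini \cite{Gu04} and Jammes \cite{Ja11} obtained such
results for forms. These theorems concern a finite part of the spectrum, which
does not see the torsion. Sunada's construction \cite{Su85} gives exact
isospectrality, but only for special pairs with a common cover; their torsion
homology is studied in \cite{BP16}.

\begin{remark}
We do not claim exact isospectrality, and our metrics satisfy no uniform
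curvature bounds. We also treat one bundle on each manifold. Invariants like
the rho invariant, which compare several bundles and use the signs of
eigenvalues, are not covered.
\end{remark}

Here is the idea of the proof. Attaching a sphere through a thin neck does not
change $M$, and it adds the spectrum of the sphere to that of $M$, up to terms
which cancel between $M$ and $M'$, see section~\ref{S:deg}. So we have to know
the closed \emph{group} generated by the differences of spectra of spheres.
This group is a linear space, and it is invariant under dilations. By Wiener's
theorem it can therefore be computed one Mellin frequency at a time. In
section~\ref{S:sphere} we find that the torsion, at frequency zero, is the only
relation. The use of thin necks, and of a degree argument to pass from
approximate to exact equalities, goes back to \cite{CdV87}.

\section{Riesz means}\label{S:riesz}

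\subsection{Some formulae}

Put $\varphi(\mu):=(1-\mu^2)_+^\kappa$ and $\varphi_x(\mu):=\varphi(\mu/x)$. For
$\lambda>0$ and $\operatorname{Re}z>0$ we have
\begin{equation}\label{E:beta}
\int_0^\infty\varphi_x(\sqrt\lambda)\,x^{-2z}\dx
=\tfrac12B(z,\kappa+1)\lambda^{-z}.
\end{equation}
The averaging operator
$$
\cH F(t):=\frac2{\kappa!}\int_0^\infty F(x)\,(tx^2)^{\kappa+1}e^{-tx^2}\dx
$$
sends $x\mapsto\varphi_x(\sqrt\lambda)$ to $e^{-t\lambda}$. So it turns Riesz
means into heat traces, and $\sup|\cH F|\leq\sup|F|$. For $F\in\cX$ and $s\in\R$
put $\hat F(s):=\int_0^\infty F(x)x^{-2is}\dx$. By Fubini's theorem,
\begin{equation}\label{E:mellin}
\int_0^\infty\cH F(t)\,t^{is}\frac{dt}t
=\frac{2\Gamma(\kappa+1+is)}{\kappa!}\hat F(s).
\end{equation}

We will often use Dodziuk's comparison theorem \cite{Do82}:
\begin{equation}\label{E:dod}
e^{-c}g\leq\tilde g\leq e^cg\quad\Longrightarrow\quad
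\bigl|\log\lambda_{q,j}(\tilde g)-\log\lambda_{q,j}(g)\bigr|\leq C_nc .
\end{equation}
It holds for any $E$, since $\lambda_{q,j}$ is a min--max value of
$\|d\omega\|^2$ against the $L^2$--norm of $\omega$ modulo closed forms.

The Riesz means of the full Laplacians are
$\tilde N_q(x):=\Tr\varphi_x(\sqrt{\Delta^q})$. By Hodge theory,
\begin{equation}\label{E:alt}
N_q=\sum_{p\leq q}(-1)^{q-p}(\tilde N_p-b_p).
\end{equation}

\subsection{Localization}

Fix $\rho>0$ and an even real Schwartz function $\chi$ whose Fourier transform
is supported in $(-\rho,\rho)$ and equals $1$ near $0$. Put
$\tilde N_q^\loc(x):=\Tr(\varphi_x*\chi)(\sqrt{\Delta^q})$.

\begin{lemma}\label{L:loc}
\
\begin{enumerate}
\item
$\tilde N_q^\loc(x)$ is the integral over $M$ of a density whose value at a
point depends only on $x$ and on the restriction of $g$ and $E$ to the
$\rho$--ball around this point.
\item
If $\Delta^q$ has at most $C_0(1+x)^n$ eigenvalues in $[0,x^2]$ for all $x$,
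then $|\tilde N_q-\tilde N_q^\loc|\leq CC_0x^{-2}$ for $x\geq1$, where $C$
depends only on $n$ and $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $(\varphi_x*\chi)(\sqrt{\Delta^q})$ is a superposition of the
operators $\cos(u\sqrt{\Delta^q})$ with $|u|<\rho$. So (1) follows from finite
propagation speed, as in \cite{CGT82}.

The $\kappa$--th derivative of $\varphi_x$ is $O(x^{-\kappa})$, and all higher
moments of $\chi$ vanish. For $x\geq1$, Taylor's formula shows that
$e_x:=\varphi_x-\varphi_x*\chi$ satisfies
\begin{equation}\label{E:rem}
|e_x|+|e_x'|\leq Cx^{-\kappa},\qquad
|e_x(\mu)|+|e_x'(\mu)|\leq C_J\mu^{-J}\quad(\mu\geq2x)
\end{equation}
for every $J$. Summing over the spectrum gives (2), since $n-\kappa=-2$.
\end{proof}

\subsection{Asymptotic expansion}\label{SS:exp}

Fix a smooth $\psi$ which vanishes on $(0,1]$ and equals $1$ on $[2,\infty)$.
Let $\cB$ be the space of functions $F=F_0+\psi P(F)$, where $F_0\in\cX$ and
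$P(F)$ is a $W$--valued polynomial of degree at most $n$. It is a Banach space,
the direct sum of $\cX$ and a finite dimensional space. The dilations
$F(x)\mapsto F(cx)$ act on it by bounded operators.

\begin{proposition}\label{P:exp}
As $x\to\infty$,
\begin{equation}\label{E:exp}
\tilde N_q(x)=\sum_{2k\leq n}\frac{\kappa!}{\Gamma(\kappa+1+n/2-k)}\,
a_{q,k}\,x^{n-2k}+O(x^{-1}).
\end{equation}
Hence $N(g)\in\cB$. For a smooth path of metrics $g_z$, the path
$z\mapsto N(g_z)$ in $\cB$ is of class $C^1$.
\end{proposition}

\begin{proof}
Let $\mu_j^2$ be the eigenvalues of $\Delta^q$, take $\rho$ below the
injectivity radius, and put
$\sigma(\mu):=\sum_j(\chi(\mu-\mu_j)+\chi(\mu+\mu_j))$. We use the standard
expansion of the wave trace at time zero:
$$
\sigma(\mu)=\sum_{2k<n}\sigma_k\,\mu^{n-1-2k}+O\bigl((1+\mu)^{-2}\bigr),
\qquad\mu\geq0.
$$
It comes from the Hadamard parametrix, see \cite[Sections~17.4--17.5]{Ho85} and
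\cite[Section~2]{DG75}. That construction applies to all operators of Laplace
type and depends smoothly on parameters. So the expansion is locally uniform in
$z$ and may be differentiated in $z$.

We have $\tilde N^\loc_q(x)=\int_0^\infty\varphi_x\,\sigma\,d\mu$ and
$|\varphi_x(\mu)-1|\leq C\min(1,\mu^2/x^2)$. Therefore $\tilde N_q^\loc$ is a
polynomial in $x$ plus $O(x^{-1})$, and the same holds for its
$z$--derivative. Lemma~\ref{L:loc} gives such an expansion for $\tilde N_q$.
Applying $\cH$ identifies the coefficients with those in \eqref{E:exp}.

By \eqref{E:dod} the logarithms of the non-zero $\mu_j$ are uniformly Lipschitz
in $z$. So \eqref{E:rem} shows that
$\tilde N_q-\tilde N_q^\loc=\sum_je_x(\mu_j)$ has Lipschitz constant
$O(x^{n+1-\kappa})=O(x^{-1})$ in $z$. Moreover $\partial_zN(g_z)(x)$ exists and
is continuous in $(x,z)$, because $\varphi$ is $C^1$ with compact support and
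finite rank spectral projections depend smoothly on $z$. It vanishes for small
$x$. Thus the $z$--derivative of $N(g_z)-\psi P(N(g_z))$ is jointly continuous,
zero near $x=0$ and $O(x^{-1})$, locally uniformly in $z$. It is therefore a
continuous path in $\cX$.
\end{proof}

\subsection{The torsion}\label{SS:tor}

For $F\in\cB$ interpret $\int_0^\infty F\dx$ as the constant term in the
expansion of $\int_0^RF\dx$ in powers of $R$ and $\log R$. This extends $\ft$ to
a continuous functional on $\cB$. Let $\zeta_q(z):=\sum_j\lambda_{q,j}^{-z}$.
Expanding \eqref{E:beta} at $z=0$ shows that $\zeta_q(0)$ is the constant
coefficient of $P(N_q)$, and that
$$
\int_0^\infty N_q\dx=-\tfrac12\log\det{}_q-c\,\zeta_q(0)
$$
with $c$ depending only on $\kappa$. If $n$ is odd, then $\zeta_q(0)$ depends
only on the Betti numbers, by \eqref{E:alt} and \eqref{E:exp}. If $n$ is even,
then $\ft$ and $\log T_\an$ vanish because of the symmetry
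$q\leftrightarrow n-1-q$. So for two triples with the same Betti numbers,
\begin{equation}\label{E:t}
\ft\bigl(N(g)-N(g')\bigr)=\log T_\an(g)-\log T_\an(g').
\end{equation}

Finally we recall the anomaly formula \cite[Theorem~0.1]{BZ92}. Let $G_q(g)$ be
the Gram matrix of the harmonic representatives of a fixed basis of $H^q(M;E)$.
For odd $n$, the quantity $\log T_\an(g)-\frac12\sum_q(-1)^q\log\det G_q(g)$
does not depend on $g$. By Poincar\'e duality this reads
\begin{equation}\label{E:anomaly}
\log T_\an(g)=\text{const}+\sum_{q<n/2}(-1)^q\log\det G_q(g).
\end{equation}

\section{Two degenerations}\label{S:deg}

From now on $S:=S^n$, and $S$ carries the trivial line bundle unless we say
otherwise.

\subsection{Connected sums}\label{SS:sum}

Fix a smooth even function $f>0$ with $f(u)=|u|$ for $|u|\geq1$, and put
$f_\epsilon(u):=\epsilon f(u/\epsilon)$. The \emph{neck} is $\R\times S^{n-1}$
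with the metric $du^2+f_\epsilon^2g_{S^{n-1}}$. Each of the sets
$\{\pm u\geq\epsilon\}$ is the complement of an $\epsilon$--ball in $\R^n$.

Suppose $g$ on $M$ and $h$ on $S$ are Euclidean on balls of radius $4\rho$. For
$\epsilon<\rho$ remove the concentric $\epsilon$--balls and insert
$\{|u|\leq\epsilon\}$, with $u<0$ on the side of $M$. Extend $E$ trivially over
the new part. The result is diffeomorphic to $(M,E)$, and we call its metric
$g\#_\epsilon h$. If $v$ and $w$ are the volumes of $g$ and $h$, its volume is
$v+w+c\epsilon^n$ with a universal $c$. Put
$$
\capa_\epsilon:=\vol(S^{n-1})\Big/\int_{-\rho}^\rho f_\epsilon^{1-n}du.
$$
This is continuous in $\epsilon$ and tends to zero with $\epsilon$. We call
$$
\capa_\epsilon\Bigl(\frac1v+\frac1w\Bigr)\ \text{ ($b_0$ times)},\qquad
\frac{\capa_\epsilon}w\ \text{ ($r-b_0$ times)}
$$
the \emph{small numbers}.

\begin{proposition}\label{P:eig}
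\
\begin{enumerate}
\item
The Laplacians of $g\#_\epsilon h$ have at most $C(1+x)^n$ eigenvalues in
$[0,x^2]$, with $C$ independent of $\epsilon$.
\item
Arrange in increasing order the numbers $\lambda_{q,j}(g)$, $r$ copies of the
numbers $\lambda_{q,j}(h)$ and, if $q=0$ or $q=n-1$, the small numbers. For each
$j$, the ratio of $\lambda_{q,j}(g\#_\epsilon h)$ to the $j$--th member of this
list tends to $1$ as $\epsilon\to0$.
\end{enumerate}
Both statements are uniform for $(g,h)$ in a $C^\infty$--compact family which is
Euclidean on fixed balls.
\end{proposition}

Results of this type are known for related degenerations, see \cite{AC95} and
\cite{AT12}. We give a proof in appendix~\ref{A:eig}. Let $N^\sm_\epsilon$
denote the Riesz mean of the small numbers, placed in the degrees $0$ and
$n-1$.

\begin{proposition}\label{P:sum}
Let $(M,g,E)$ and $(M',g',E')$ have the same dimension, rank and Betti numbers,
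and let $h,h'$ be metrics on $S$. Suppose that all four metrics are Euclidean on
balls of radius $4\rho$. Then
\begin{multline*}
N(g\#_\epsilon h)-N(g'\#_\epsilon h')=N(g)-N(g')+r\bigl(N(h)-N(h')\bigr)\\
+\bigl(N^\sm_\epsilon-N'^{\,\sm}_\epsilon\bigr)+R_\epsilon,
\end{multline*}
where $R_\epsilon\in\cX$ and $\|R_\epsilon\|\to0$, uniformly on families as
above. The term $N^\sm_\epsilon-N'^{\,\sm}_\epsilon$ lies in $\cX$, and it
vanishes if $v=v'$ and $w=w'$.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:loc}(1), the function
$\tilde N_q^\loc(g\#_\epsilon h)-\tilde N_q^\loc(g)-r\tilde N_q^\loc(h)$ depends
only on $q$, $r$, $\rho$ and $\epsilon$. So it is the same on both sides. The
Betti numbers in \eqref{E:alt} cancel as well, and
$N^\sm_\epsilon-N'^{\,\sm}_\epsilon=O(x^{-2})$. Lemma~\ref{L:loc}(2) and
Proposition~\ref{P:eig}(1) now give $|R_\epsilon(x)|\leq Cx^{-2}$ for $x\geq1$,
uniformly in $\epsilon$.

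On an interval $(0,x_0]$ only a bounded number of eigenvalues contribute. The
function $x\mapsto\varphi_x(\mu)-\varphi_x(\mu')$ has norm at most
$C|\log(\mu/\mu')|$ in $\cX$. By Proposition~\ref{P:eig}(2), the function
$N(g\#_\epsilon h)-N(g)-rN(h)-N^\sm_\epsilon$ therefore tends to zero on
$(0,x_0]$, both uniformly and in $L^1(dx/x)$. The same holds for the primed
data. Since $x_0$ is arbitrary, $\|R_\epsilon\|\to0$.
\end{proof}

\subsection{Long cylinders}

Let $Y\subset S$ be a closed connected hypersurface with a Riemannian metric.
Choose a metric on $S$ which is a product near $Y$. For $T\geq1$ let $h_T$ be
obtained by cutting along $Y$ and inserting $[0,T]\times Y$. Define
$$
N^Y_q(x):=\frac1{2\pi}\int_\R\ \sum_{\nu\in\spec\Delta_Y^q}
\varphi_x\bigl(\sqrt{\nu+\xi^2}\bigr)\,d\xi ,
$$
so that $\cH N_q^Y(t)=(4\pi t)^{-1/2}\Tr e^{-t\Delta^q_Y}$.

\begin{proposition}\label{P:cyl}
As $T\to\infty$ we have $T^{-1}N(h_T)\to N^Y$ in $\cB$. The coefficients of
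$P(N^Y)$ are integrals over $Y$ of local invariants.
\end{proposition}

\begin{proof}
Write the quadratic form of $\Delta^q$ as
$\int(|\nabla\omega|^2+\langle\mathcal R\omega,\omega\rangle)$, with the
Weitzenb\"ock term $\mathcal R$, and apply Dirichlet--Neumann bracketing at the
two ends of the cylinder. The two caps contribute $O((1+x)^n)$ eigenvalues below
$x^2$. On the cylinder the operator is
$-\partial_u^2+(\Delta_Y^q\oplus\Delta_Y^{q-1})$. Passing to coexact forms by an
alternating sum, we get
$$
\#\{j\mid\lambda_{q,j}(h_T)\leq x^2\}
=\frac T\pi\sum_{\nu\in\spec\Delta^q_Y}(x^2-\nu)_+^{1/2}+O\bigl((1+x)^n\bigr)
$$
uniformly in $T$. Riesz means are averages of counting functions, and so
$N(h_T)-TN^Y=O((1+x)^n)$.

By \eqref{E:dod} there is $C_1\geq1$ such that $N(h_T)$ vanishes on
$(0,T^{-C_1}]$ for large $T$. Also $N^Y(x)=O(x)$ for $x\leq1$. Hence on each
interval $(0,x_0]$ the function $N(h_T)-TN^Y$ is bounded and has norm
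$O(\log T)$ in $L^1(dx/x)$.

By Lemma~\ref{L:loc}(1), with $\rho<1/2$, the function $\tilde N_q^\loc(h_T)$ is
affine in $T$. Lemma~\ref{L:loc}(2) applies with $C_0=O(T)$. Thus, for $x\geq1$,
$$
N(h_T)=N(h_1)+(T-1)\bigl(N(h_2)-N(h_1)\bigr)+O(Tx^{-2}).
$$
So $P(N(h_T))$ is affine in $T$, and $N(h_T)-P(N(h_T))=O(Tx^{-1})$. Together
with the previous paragraph this proves the convergence. The slope of
$P(N(h_T))$ is given by the heat coefficient densities of $\R\times Y$.
\end{proof}

\section{Differences of spectra of spheres}\label{S:sphere}

\subsection{The space $\cL$}

Fix a point $o\in S$ and a chart around it. Call a metric on $S$
\emph{admissible} if it is the Euclidean metric of this chart near $o$. Every
metric on $S$ which is flat on some open set is isometric to an admissible one.
An \emph{admissible path} is a smooth path of metrics of constant volume which
are Euclidean on a common neighborhood of $o$.

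Any two admissible metrics of the same volume are joined by an admissible path.
Indeed, interpolate linearly and restore the volume by a conformal factor
$e^{t\eta}$, where $\eta\geq0$ vanishes exactly on a small ball around $o$.

Let $\cG\subset\cB$ be the additive group generated by all $N(h)-N(h')$, where
$h$ and $h'$ are admissible and have the same volume. Let $\cL$ be its closure.

\begin{proposition}\label{P:linear}
The group $\cL$ is the closed linear span of the vectors $\frac d{dz}N(h_z)$,
where $h_z$ runs through the admissible paths. It is invariant under dilations,
and $\ft$ vanishes on it.
\end{proposition}

\begin{proof}
For every $y\in\R$, Proposition~\ref{P:exp} gives
$$
\lfloor y/\delta\rfloor\bigl(N(h_{z+\delta})-N(h_z)\bigr)
\longrightarrow y\,\tfrac d{dz}N(h_z)\qquad\text{as $\delta\to0$.}
$$
So the closed span lies in $\cL$. Conversely, every generator of $\cG$ is an
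integral of such vectors. Dilation invariance follows from
$N(c^2h)(x)=N(h)(cx)$. The last claim follows from \eqref{E:t} and
\eqref{E:anomaly}, since on $S$ the torsion depends only on the volume.
\end{proof}

\subsection{Computation of $\cL\cap\cX$}

\begin{lemma}\label{L:freq}
Let $s\in\R$ and $c\in W\otimes\C$. Suppose $\sum_qc_q\hat F_q(s)=0$ for all
$F\in\cL\cap\cX$. Then $c_q=(-1)^qc_0$ for all $q$, and $c_0=0$ unless $n$ is
odd and $s=0$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Z$ be the unit sphere of dimension $n-2$, and let
$Y_l:=S^1_l\times Z$, where the circle has length $l$. This manifold embeds in
$S$ as the boundary of a tubular neighborhood of a circle. Given $l$ and $l'$,
apply Proposition~\ref{P:cyl} to admissible metrics containing cylinders over
$Y_l$ and $Y_{l'}$, with lengths $T,T'\to\infty$ chosen so that the total
volumes agree. Then $T'l'/Tl\to1$, and since $\cL$ is linear and closed,
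$$
F:=N^{Y_l}/l-N^{Y_{l'}}/l'\in\cL.
$$
As $Y_l$ and $Y_{l'}$ are locally isometric and homogeneous, $P(F)=0$. So
$F\in\cL\cap\cX$.

By Poisson summation,
$$
\frac1l\sum_qc_q\,\cH N_q^{Y_l}(t)
=\frac{H(t)}{4\pi t}\sum_{k\in\Z}e^{-k^2l^2/4t},
$$
where
$$
H(t):=\sum_{p=0}^{n-2}(c_p+c_{p+1})\Tr e^{-t\Delta_Z^p}.
$$
Put
$$
J(l):=\int_0^\infty e^{-l^2/4t}H(t)\,t^{is-2}dt.
$$
Since $|H(t)|\leq C(1+t^{1-n/2})$, we have $|J(l)|\leq Cl^{-2}$ for $l\geq1$.
The hypothesis and \eqref{E:mellin} say that $\sum_{k\geq1}J(kl)$ does not
depend on $l$. It tends to zero as $l\to\infty$, so it vanishes. M\"obius
inversion, which is justified by absolute convergence, gives $J(l)=0$ for
$l\geq1$. But $J$ is a Laplace transform in the variables $1/4t$ and $l^2$.
Hence $H=0$.

\emph{Step 2.} Let $\vartheta_p$ be the heat trace of $Z$ on coexact $p$--forms,
and put $e_p:=c_p+2c_{p+1}+c_{p+2}$. Then
$$
0=H(t)=2(c_0+c_1)+\sum_{p=0}^{n-3}e_p\vartheta_p(t).
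$$
Letting $t\to\infty$ gives $c_0+c_1=0$. Both $e_p$ and $\vartheta_p$ are
symmetric under $p\leftrightarrow n-3-p$. The lowest eigenvalue occurring in
$\vartheta_p$ is $(p+1)(n-2-p)$, see \cite{GM75}, and this is strictly
increasing for $p\leq(n-3)/2$. So all $e_p$ vanish, by induction on $p$. It
follows that $c_q+c_{q+1}=0$ for all $q$. If $n$ is even, then
$c_0=c_{n-1}=-c_0$, so $c_0=0$.

\emph{Step 3.} Suppose $s\neq0$. Choose positive numbers with $v+w=v'+w'$ such
that the ratio $\theta:=(1/v'+1/w')/(1/v+1/w)$ satisfies $\theta^{-is}\neq1$.
Take admissible metrics $g,h,g',h'$ on $S$ with these volumes. Then
$D_\epsilon:=N(g\#_\epsilon h)-N(g'\#_\epsilon h')$ lies in $\cG$. By
Proposition~\ref{P:sum}, $D_\epsilon-D_\delta\in\cL\cap\cX$, and
$$
D_\epsilon-D_\delta=(N^\sm_\epsilon-N'^{\,\sm}_\epsilon)
-(N^\sm_\delta-N'^{\,\sm}_\delta)+o(1)
\qquad\text{as $\epsilon,\delta\to0$.}
$$
Here $r=b_0=1$. The only small number is
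$\lambda_\epsilon:=\capa_\epsilon(1/v+1/w)$ on one side and
$\theta\lambda_\epsilon$ on the other. Using \eqref{E:beta}, continued to
$z=is$, the hypothesis yields
$$
c_0\,B(is,\kappa+1)\,(1-\theta^{-is})\,
\bigl(\lambda_\epsilon^{-is}-\lambda_\delta^{-is}\bigr)\longrightarrow0 .
$$
Since $\lambda_\epsilon$ tends to zero continuously, $\lambda_\epsilon^{-is}$
has no limit. Hence $c_0=0$.
\end{proof}

\begin{proposition}\label{P:L}
We have $\cL\cap\cX=\cX\cap\ker\ft$. Consequently
$$
\cL=\{F\in\cB\mid P(F)\in P(\cL),\ \ft(F)=0\}.
$$
\end{proposition}

\begin{proof}
In the variable $\log x$, the complexification $V$ of $\cL\cap\cX$ is a closed
translation invariant subspace of $L^1\cap C_0$. By Lemma~\ref{L:freq} the
values $\hat F(s)$, $F\in V$, fill $W\otimes\C$ for $s\neq0$. By the same lemma
and Proposition~\ref{P:linear}, for $s=0$ they fill the subspace given by
$\sum_q(-1)^qw_q=0$. The first claim now follows from Lemma~\ref{L:wiener} in
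appendix~\ref{A:wiener}. For the second, subtract from $F$ an element of $\cL$
with the same polynomial part.
\end{proof}

\subsection{The heat coefficients}

We need the following theorem of Gilkey \cite{Gi75}. Let $I$ be the integral of
a scalar Riemannian invariant of weight $n$, that is, of a linear combination
of complete contractions of the curvature and its covariant derivatives, such
that $I$ is scale invariant in dimension $n$. If $I$ is independent of the
metric on every closed $n$--manifold, then it is a constant multiple of the
Euler characteristic.

\begin{proposition}\label{P:local}
If $(M,g,E)$ and $(M',g',E')$ have the same dimension, rank, Betti numbers and
volume, then $P(N(g)-N(g'))\in P(\cL)$.
\end{proposition}

\begin{proof}
Let $\beta$ be a linear functional which vanishes on $P(\cL)$. By \eqref{E:alt}
and \eqref{E:exp}, $\beta(P(N(g)))$ is the sum of a function of the Betti
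numbers and of $r\sum_{2k\leq n}I_k(g)$. Here $I_k$ is the integral of a scalar
Riemannian invariant, $I_k(c^2g)=c^{n-2k}I_k(g)$, and $I_0$ is a multiple of
the volume.

If $h$ and $h'$ are admissible of equal volume, then
$\sum_kI_k(c^2h)=\sum_kI_k(c^2h')$ for all $c>0$. So $I_k(h)=I_k(h')$ for each
$k$. Let $k\geq1$. The gradient of $I_k$ is a symmetric tensor which is a
universal expression in the jets of the metric. By the Lagrange multiplier rule
it is a constant multiple of $h$ on $S\setminus\{o\}$. It vanishes where $h$ is
flat, so it vanishes on all of $S$.

Every jet of a metric occurs in some admissible metric. Hence the gradient
vanishes identically, and $I_k$ is independent of the metric on every closed
manifold. For $0<2k<n$ scaling gives $I_k=0$. For $2k=n$ Gilkey's theorem shows
that $rI_k$ is a multiple of $\sum_q(-1)^qb_q$. Thus $\beta(P(N(g)))$ depends
only on the rank, the Betti numbers and the volume.
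\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\subsection{Varying the torsion}

\begin{lemma}\label{L:vary}
Suppose $n$ is odd and $\tau$ is not defined. For every sufficiently large $v$
there is a smooth path of metrics $g_y$, $y\geq0$, of volume $v$ and Euclidean
on a fixed ball, such that $\log T_\an(g_y)\to\pm\infty$ as $y\to\infty$. The
sign depends only on the Betti numbers.
\end{lemma}

\begin{proof}
Let $k$ be the largest integer below $n/2$ with $b_k\neq0$. By Poincar\'e
duality $k\geq1$. Let $U_0\Subset U$ be regular neighborhoods of the
$(k-1)$--skeleton of a smooth triangulation. Choose a metric $g$ which is
Euclidean on a small ball in $U_0$. Choose a smooth $\eta:M\to[0,1]$ which
equals $1$ on $U_0$ and is supported in $U$. Put $\epsilon:=e^{-y}$ and
$\tilde g_y:=(\epsilon+(1-\epsilon)\eta)^2g$. Such conformal degenerations are
also used in \cite{Ja11}.

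The $L^2$--norm of a $q$--form acquires the weight
$(\epsilon+(1-\epsilon)\eta)^{n-2q}$. For $q<n/2$ this weight lies between
$\epsilon^{n-2q}$ and $1$. Recall that a harmonic form minimizes the norm in its
class.

For $q<k$, the restriction $H^q(M;E)\to H^q(U_0;E)$ is injective. Pairing with
closed forms compactly supported in $U_0$ bounds the norm of a class by the
$L^2(U_0)$--norm of any representative. So $G_q(\tilde g_y)$ is bounded above
and below. For $q=k$, every class has a representative which vanishes on $U$. So
$\epsilon^{2k-n}G_k(\tilde g_y)$ is bounded above and below. By
\eqref{E:anomaly},
$$
\log T_\an(\tilde g_y)=(-1)^{k+1}(n-2k)\,b_k\,y+O(1).
$$
Finally, for $v\geq\vol(M,g)$, correct the volume to $v$ by a conformal change
supported in $U_0$ away from the ball. The conformal factor stays bounded in
$y$, so this changes $\log T_\an$ by $O(1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}

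\emph{Step 1: initial metrics.} Choose $g$ and $g'$ of equal volume, each
Euclidean on a ball, such that $D_0:=N(g)-N(g')$ satisfies $\ft(D_0)=\ft(F)$. If
$n$ is even, both sides are zero. If $\tau$ is defined, the equality holds by
\eqref{E:t} and the hypothesis on $F$. In these two cases put $\cL^+:=\cL$.

In the remaining case take paths $g_y$ on $M$ and $g'_y$ on $M'$ as in
Lemma~\ref{L:vary}, with the same volume. Their torsions tend to the same
infinity. So we can take $g=g_{y_0}$ with $y_0$ large and
$\frac d{dy}\log T_\an(g_y)\neq0$ at $y_0$, and then find $g'$ on the second
path by the intermediate value theorem. In this case put
$$
\cL^+:=\{F'\in\cB\mid P(F')\in P(\cL)\}.
$$
By Propositions~\ref{P:L} and \ref{P:local}, it is spanned by $\cL$ and the
velocity of $N(g_y)$ at $y_0$.

In all cases, the same two propositions and \eqref{E:t} show that
$F-D_0\in\cL$, and that
\begin{equation}\label{E:affine}
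N(\tilde g)-N(\tilde g')-F\in\cL^+
\end{equation}
for all metrics $\tilde g$ on $M$ and $\tilde g'$ on $M'$ of equal volume.

\emph{Step 2: parameters.} Extend $\Lambda$ continuously to $\cB$ and put
$\tilde\Lambda:=(\Lambda,P)$. By Proposition~\ref{P:linear} there are
$C^1$--curves $\gamma_1,\dotsc,\gamma_e$ through $0$ such that the vectors
$\tilde\Lambda\gamma_i'(0)$ form a basis of $\tilde\Lambda(\cL^+)$. Each curve
has the form $z\mapsto r(N(h_z)-N(h_0))$ with an admissible path $h_z$, except
that in the third case one of them may be $z\mapsto N(g_{y_0+z})-N(g)$.

Put $\Gamma(z):=\sum_i\gamma_i(z_i)$. Choose a closed ball $B\subset\R^e$ around
$0$ on which $\|\Gamma\|<\epsilon/2$ and on which $\tilde\Lambda\Gamma$ is an
embedding into $\tilde\Lambda(\cL^+)$. By degree theory there is
$0<\delta<\epsilon/4$ with the following property: every continuous map
$B\to\tilde\Lambda(\cL^+)$ which is $2\delta\|\tilde\Lambda\|$--close to
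$\tilde\Lambda\Gamma$ has a zero.

\emph{Step 3: attaching spheres.} Since $F-D_0\in\cL$ and $\cL$ is linear, there
is $D_1\in\cG$ with $\|D_0+rD_1-F\|<\delta$. By construction we can write
$$
D_0+rD_1+\Gamma(z)=N(g^z)-N(g')+r\sum_{i=1}^m\bigl(N(h^z_i)-N(h'_i)\bigr).
$$
Here $g^z$ and $h_i^z$ depend smoothly on $z\in B$ and are Euclidean on fixed
balls, and we have $\vol g^z=\vol g'$ and $\vol h_i^z=\vol h_i'$.

Attach $h_1^z$ to $M$ and $h_1'$ to $M'$ through necks of the same size. The new
metrics again have equal volumes, and they are again Euclidean on fixed balls.
Continue with the other pairs of spheres. At each stage the small numbers on the
two sides agree. So, by Proposition~\ref{P:sum}, we can take the neck so thin
that the error is less than $\delta/m$ for all $z\in B$.

We obtain smooth families of metrics $\tilde g^z$ on $M$ and $\tilde g'^z$ on
$M'$ of equal volume. Their difference $D(z):=N(\tilde g^z)-N(\tilde g'^z)$ is
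continuous in $z$ and satisfies
$$
\|D(z)-F-\Gamma(z)\|<2\delta.
$$
By \eqref{E:affine} the map $z\mapsto\tilde\Lambda(D(z)-F)$ takes values in
$\tilde\Lambda(\cL^+)$. So it has a zero $z\in B$. At this point $P(D(z))=0$,
that is $D(z)\in\cX$. Moreover $\Lambda D(z)=\Lambda F$ and
$\|D(z)-F\|<\epsilon$. \qed

\subsection{Derivation of Theorem~\ref{T:intro} and the corollaries}

\begin{proof}[Proof of Theorem~\ref{T:intro}]
Suppose $\tau$ is defined and put $a:=\log\tau(M;E)-\log\tau(M';E')$. If
$\dist(g,g')$ is finite, then $D:=N(g)-N(g')$ has no polynomial part, so the
volumes agree. By \eqref{E:t} we get $|a|=|\ft(D)|\leq\dist(g,g')$.

For the opposite inequality choose a compactly supported continuous function
$\theta\geq0$ with $\int\theta\dx=1$, and put $F_q:=(-1)^{q+1}a\theta/n$. Then
$F\in\cX$, $\ft(F)=a$ and $\int|F|\dx=|a|$. Apply Theorem~\ref{T:main} to this
$F$. If $\tau$ is not defined, apply it to $F=0$.

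We may take $\sup\theta$ as small as we please. So in both cases $\sup|D|$ can
be made arbitrarily small. The difference of the heat traces in degree $q$ is
$\cH(D_q+D_{q-1})$, and it is bounded by $\sup|D|$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:stable}]
Given two pairs with the same Betti numbers and, if it is defined, the same
$\tau$, apply Theorem~\ref{T:main} with $F=0$. The two values of $\Phi$ then
differ by less than any given positive number.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:linear}]
For a smooth function $f$ on $(0,\infty)$ put
$$
m_f(x):=\frac{2(-1)^{\kappa+1}}{\kappa!}\,x^{2\kappa+2}f^{(\kappa+1)}(x^2).
$$
If $f$ vanishes for large arguments, Taylor's formula gives
\begin{equation}\label{E:taylor}
\sum_jf(\lambda_{q,j})=\int_0^\infty N_q\,m_f\dx .
\end{equation}
Apply this to $f=f_q\,\eta(\cdot/R)$. Then $m_f$ equals the bounded function
$m_{f_q}$ for $x^2\leq cR$, it is $O(\log R)$ for $cR\leq x^2\leq CR$, and it
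vanishes beyond. If $D=N(g)-N(g')$ lies in $\cX$, then $D=O(x^{-1})$, and so
$$
\lim_{R\to\infty}\bigl(Z_R(g)-Z_R(g')\bigr)=\sum_q\int_0^\infty D_q\,m_{f_q}\dx .
$$
The right hand side is a continuous functional of $D\in\cX$. By
Theorem~\ref{T:main} with $(M',E')=(M,E)$, it vanishes on $\cX\cap\ker\ft$ if
$\tau$ is defined, and on all of $\cX$ otherwise. Hence $m_{f_q}=c'(-1)^q$ with
a constant $c'$, which is zero in the second case. So $f_q$ is
$c(-1)^q\log\lambda$ plus a polynomial, with $c=-c'/2$. The polynomial is
constant, because $\lambda f_q'$ is bounded.
\end{proof}

The examples of stable functions in the introduction are justified by
section~\ref{SS:tor}, the operator $\cH$ and \eqref{E:taylor}. These show that
the differences of the logarithmic determinants, of the heat traces and of the
$\Tr f(\Delta^q)$ are continuous linear functionals of $D\in\cX$.

\appendix

\section{Proof of Proposition~\ref{P:eig}}\label{A:eig}

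Write $M_\epsilon$ for the connected sum, and $M_0:=M\sqcup S$ with the bundle
$E\sqcup\C^r$. We abbreviate $f=f_\epsilon$. This function is comparable to
$\max(\epsilon,|u|)$. It suffices to treat a fixed pair $(g,h)$. Uniformity on
compact families then follows from \eqref{E:dod}, whose constant does not depend
on $\epsilon$. By duality it suffices to prove (2) for $q\leq n-2$.

\subsection{The counting function}

Apply Neumann bracketing to the form
$\int(|\nabla\omega|^2+\langle\mathcal R\omega,\omega\rangle)$, cutting
$M_\epsilon$ along $|u|=\epsilon$. The piece $\{|u|\leq\epsilon\}$ is a rescaled
copy of a fixed manifold. It contributes at most $C(1+\epsilon x)^n$ eigenvalues
below $x^2$.

On the other two pieces $\mathcal R$ is bounded independently of $\epsilon$. As
in \cite{RT75}, a form $\omega$ on these pieces has a linear extension
$\tilde\omega$ to $M_0$ with $\|\nabla\tilde\omega\|\leq C\|\nabla\omega\|$. To
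construct it on a flat $\epsilon$--ball, subtract the mean of $\omega$ over the
shell of radii $\epsilon$ and $2\epsilon$, reflect, cut off, and add the mean
back. The bound follows from the Poincar\'e inequality on the shell and is scale
invariant. As $\|\tilde\omega\|\geq\|\omega\|$, the Neumann eigenvalues of
$\nabla^*\nabla$ on these pieces are at least a fixed multiple of the
eigenvalues of $\nabla^*\nabla$ on $M_0$. Weyl's law on $M_0$ gives (1).

\subsection{Upper bounds}

Let $\eta_\delta$ be cutoff functions on $M_0$ which vanish on the
$\delta$--balls around the two centers, equal $1$ outside the $2\delta$--balls,
and satisfy $|d\eta_\delta|\leq C/\delta$. Since $n\geq3$, we have
$\|d\eta_\delta\|_{L^2}\to0$.

Let $\omega=d^*\xi$ lie in the span of the first $j$ coexact eigenforms of
$M_0$. For $\epsilon<\delta$ regard $\eta_\delta\omega$ and $\eta_\delta\xi$ as
forms on $M_\epsilon$. The coexact part of $\eta_\delta\omega$ has differential
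$d(\eta_\delta\omega)$, and its norm is at least
$$
|\langle\eta_\delta\omega,d^*(\eta_\delta\xi)\rangle|\big/\|d^*(\eta_\delta\xi)\|.
$$
As $\delta\to0$, the norm of the differential tends to $\|d\omega\|$, and this
lower bound tends to $\|\omega\|$. So
$\limsup\lambda_{q,j}(M_\epsilon)\leq\lambda_{q,j}(M_0)$. For $q=0$ the test
sections $\eta_\delta\omega$ give the same inequality for the full spectra of
$\Delta^0$, zeros included.

\subsection{No concentration in the neck}

Let $\epsilon<\delta<\rho$. The vector field
$f^{1-n}\bigl(\int_0^uf^{n-3}\bigr)\partial_u$ has divergence $f^{-2}$ and
length at most $C/f$. This gives Hardy's inequality
$\|\omega/f\|\leq C\|d\omega\|$ for compactly supported functions on the neck.
Using a fixed cutoff we get, for sections $\omega$ on $M_\epsilon$,
\begin{equation}\label{E:conc0}
\|\omega\|^2_{|u|\leq\delta}\leq C\delta^2\bigl(\|d\omega\|^2+\|\omega\|^2\bigr).
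\end{equation}
We claim that for coclosed $q$--forms on $M_\epsilon$ with $1\leq q\leq n-2$,
\begin{equation}\label{E:conc}
\|\omega\|^2_{|u|\leq\delta}\leq C\bigl(\delta^2\|d\omega\|^2
+\delta\|d\omega\|\,\|\omega\|+\|\omega\|^2_{\delta\leq|u|\leq2\delta}\bigr).
\end{equation}

On the neck write $\omega=\alpha+du\wedge\beta$, where $\alpha(u)$ and $\beta(u)$
are forms on the unit sphere $S^{n-1}$. Let $d_0$ be the differential on that
sphere. Then
$$
d^*\omega=f^{-2}d_0^*\alpha-f^{2q-n-1}\partial_u(f^{n+1-2q}\beta)
-f^{-2}du\wedge d_0^*\beta .
$$
So $\beta(u)$ is coclosed. It is even coexact. For $q>1$ this holds because
$H^{q-1}(S^{n-1})=0$. For $q=1$ the integral of $f^{n-1}\beta$ is the flux of
$\omega$ through a slice. This flux vanishes, because the slice bounds a domain
on which $E$ is trivial and $d^*\omega=0$.

Let $\gamma(u)$ be the exact $q$--form with $-f^{-2}d_0^*\gamma=\beta$, and put
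$\Theta:=du\wedge\gamma$. By the formula for $d^*$, the form $d^*\Theta$ is the
sum of $du\wedge\beta$ and a tangential form which is exact on each slice. So
$\alpha_1:=\omega-d^*\Theta$ is tangential and coclosed. Since
$H^q(S^{n-1})=0$, it is the coexact part of $\alpha$ on each slice, and it is
orthogonal to $d^*\Theta$ there. The spectral gap of $S^{n-1}$ gives, for the
$L^2$--norms on each slice,
$$
\|\alpha_1\|\leq Cf\|d\omega\|,\qquad\|\Theta\|\leq Cf\|\omega\| .
$$
The first inequality accounts for the first term in \eqref{E:conc}. For the
rest, let $\eta(u)\geq0$ equal $1$ on $[-\delta,\delta]$, be supported in
$[-2\delta,2\delta]$, and satisfy $|\eta'|\leq C/\delta$. Then
\begin{align*}
\int\eta\,|d^*\Theta|^2&=\langle\eta\omega,d^*\Theta\rangle
=\langle\eta\,d\omega+d\eta\wedge\omega,\Theta\rangle\\
&\leq C\delta\|d\omega\|\,\|\omega\|+C\|\omega\|^2_{\delta\leq|u|\leq2\delta}.
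\end{align*}
This proves \eqref{E:conc}.

\subsection{Lower bounds}

Let $\epsilon\to0$ along a sequence, and let $\omega_\epsilon$ be normalized
eigenforms with bounded eigenvalues, coexact if $q\geq1$. By elliptic
regularity, a subsequence converges smoothly away from the two centers to a form
$\omega$, and the eigenvalues converge to some $\lambda$. Both $\omega$ and
$d\omega$ are square integrable. In \eqref{E:conc0} and \eqref{E:conc} let first
$\epsilon\to0$ and then $\delta\to0$. This shows that no mass is lost. So
orthonormal systems of eigenforms have orthonormal limits.

Away from the centers we have $d^*\omega=0$ and $d^*d\omega=\lambda\omega$.
Since $\|d\eta_\delta\|_{L^2}\to0$, the first order system satisfied by $\omega$
and $d\omega$ holds weakly across the centers. Thus $\omega$ is a smooth
coclosed eigenform on $M_0$.

If $q\geq1$, every cohomology class of $M_0$ has a representative which vanishes
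near the centers. This representative is closed on $M_\epsilon$, so it is
orthogonal to $\omega_\epsilon$, and hence to $\omega$. Therefore $\omega$ is
coexact. We conclude that
$\liminf\lambda_{q,j}(M_\epsilon)\geq\lambda_{q,j}(M_0)$, which proves (2) for
$1\leq q\leq n-2$. For $q=0$ we conclude that the full spectrum of $\Delta^0$
converges to that of $M_0$.

\subsection{The small eigenvalues}

It remains to find the asymptotics of the lowest $b_0+r$ eigenvalues of
$\Delta^0$. The kernel on $M_0$ is $K=H^0(M;E)\oplus\C^r$, with squared norm
$v|e|^2+w|e'|^2$. Here $H^0(M;E)\subseteq\C^r$ by evaluation on the flat ball.

Given $(e,e')\in K$, interpolate between $e$ and $e'$ on $\{|u|\leq\rho\}$ by an
affine function of $\int_0^uf^{1-n}$. The resulting section has energy
$\capa_\epsilon|e-e'|^2$, and its squared norm tends to $v|e|^2+w|e'|^2$.

Conversely, let $\bar\omega(u)$ be the mean of a section $\omega$ over a slice.
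The Cauchy--Schwarz inequality gives
$$
\|d\omega\|^2\geq\capa_\epsilon|\bar\omega(\rho)-\bar\omega(-\rho)|^2 .
$$
By the previous subsection, an orthonormal system of the lowest $b_0+r$
eigensections subconverges to an orthonormal basis of $K$. Along this
subsequence $\bar\omega(\rho)-\bar\omega(-\rho)\to e'-e$.

By the min--max principle, these eigenvalues divided by $\capa_\epsilon$
converge to the eigenvalues of the form $|e-e'|^2$ on $K$. The latter are $0$
and $1/v+1/w$, each $b_0$ times, and $1/w$, $r-b_0$ times. The zeros correspond
to the kernel of $\Delta^0$ on $M_\epsilon$, and the others give the small
numbers. \qed

\section{Some harmonic analysis}\label{A:wiener}

The following is a vector valued form of Wiener's Tauberian theorem and of
spectral synthesis at a point, compare \cite[Chapter~7]{Ru62}. Here hats denote
Fourier transforms on $\R$.

\begin{lemma}\label{L:wiener}
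Let $V$ be a closed translation invariant subspace of $(L^1\cap C_0)(\R;\C^d)$,
and put $\hat V(s):=\{\hat F(s)\mid F\in V\}$. If $\hat V(s)=\C^d$ for all
$s\neq0$, then $V=\{F\mid\hat F(0)\in\hat V(0)\}$.
\end{lemma}

\begin{proof}
Translation is strongly continuous, so $V$ is stable under convolution with
$L^1(\R)$. Let $s_0\neq0$, and choose $F_1,\dotsc,F_d\in V$ such that the
$\hat F_i(s_0)$ form a basis. By Wiener's lemma, the reciprocal of
$\det(\hat F_1,\dotsc,\hat F_d)$ agrees near $s_0$ with the Fourier transform of
an integrable function. By Cramer's rule, every $F$ with $\hat F$ supported
close enough to $s_0$ has the form $\sum_ik_i*F_i$ with $k_i\in L^1$, and so it
lies in $V$. Using a partition of unity, we see that $V$ contains every $F$ for
which $\hat F$ has compact support in $\R\setminus\{0\}$.

Let $k$ be a Schwartz function such that $\hat k$ has compact support and equals
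$1$ near $0$. Put $k_R(y):=R^{-1}k(y/R)$. As $R\to\infty$ we have
$F*k_{1/R}\to F$ in both norms. If $\hat F(0)=0$, then also $F*k_R\to0$ in both
norms. Since $F*k_{1/R}-F*k_R\in V$, the space $V$ contains all $F$ with
$\hat F(0)=0$. The lemma follows.
\end{proof}

\end{document}
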